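\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\diff}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hyperk\"ahler limits of Riemannian 4-manifolds and Hodge theory on the 2-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fine proved that a hyperk\"ahler 4-manifold containing a holomorphic 2-sphere is never a $C^2$ limit of manifolds with tamed twistor spaces. This article gives a short proof which uses neither the twistor space nor the theory of pseudoholomorphic curves. The ingredients are Stokes's theorem, Schauder's fixed point theorem and the invertibility of $\diff\diff^*\pm\diff^*\diff$ on the 1-forms of a 2-sphere. The argument needs only $C^1$ convergence, which answers a question of Fine.
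\end{abstract}

\section{Introduction}

\subsection{Statement of the main result}

Let $(M,g)$ be an oriented Riemannian 4-manifold. Under the splitting $\Lambda^2=\Lambda^+\oplus\Lambda^-$, its curvature operator takes the form
\[
\Rm=\begin{pmatrix}A&B^*\\ B&C\end{pmatrix}.
\]
Here $A=W^++R/12$, where $W^+$ is the self-dual Weyl curvature and $R$ the scalar curvature, and $B\colon\Lambda^+\to\Lambda^-$ represents the trace-free Ricci curvature \cite{AHS}.

\begin{definition}[Fine \cite{Fine}]
The metric $g$ has \emph{tamed twistor space} if
\begin{equation}\label{tame}
|\langle A\theta,\theta\rangle|>|B\theta|\,|\theta|
\qquad\text{for every non-zero }\theta\in\Lambda^+.
\end{equation}
\end{definition}

The name comes from a theorem of Fine and Panov \cite[Theorem~4.4]{FP}, which we will not need. It says that when \eqref{tame} holds, Reznikov's closed 2-form on the twistor space \cite{Reznikov} tames either the Atiyah--Hitchin--Singer or the Eells--Salamon almost complex structure \cite{AHS,ES}. The basic examples are the anti-self-dual Einstein metrics with $R\neq0$.

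Our conventions follow \cite{Fine}. A manifold is \emph{locally hyperk\"ahler} when its universal cover is hyperk\"ahler. It is oriented so that the K\"ahler forms are self-dual, and then $A=B=0$. Convergence of manifolds is understood to respect orientations. The holomorphic 2-spheres of \cite{Fine} are smooth curves, with normal bundle $\mathcal O(-2)$. We allow them to have self-intersections, so that a \emph{holomorphic 2-sphere} here is any holomorphic immersion of $\mathbb{CP}^1$.

\begin{theorem}\label{main}
Let $(X,g)$ be a locally hyperk\"ahler 4-manifold which is the pointed $C^1$ limit of Riemannian 4-manifolds $(M_i,g_i)$ with tamed twistor spaces. Then none of the hyperk\"ahler complex structures on the universal cover of $X$ admits a holomorphic 2-sphere.
\end{theorem}

With $C^2$ in place of $C^1$, this is the main theorem of \cite{Fine}. Fine lifts the sphere to the twistor space and shows that the lift is a regular pseudoholomorphic curve, by finding the kernel of the linearised Cauchy--Riemann operator and comparing with the index formula. He then deforms the lift to a pseudoholomorphic curve in the twistor space of $g_i$. The symplectic area of this curve is positive by the theorem of Fine and Panov, and zero for topological reasons.

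We keep Fine's plan of deforming the sphere and then integrating over it. The simplification comes from the observation that the deformed sphere does not have to be pseudoholomorphic. It is enough that two of its connection 1-forms be related by the Hodge star of the \emph{original} sphere. This is a single equation for a single real 1-form on $S^2$, and its linearisation is $\diff\diff^*\pm\diff^*\diff$. As a result there are no twistor spaces to compare, no Chern classes or indices to compute, and no reparametrisations to account for. The regularity of the lifted curve is replaced by the fact that $H^1(S^2,\R)=0$.

\subsection{Applications}

Bounds on Ricci curvature lead to $C^{1,\alpha}$ convergence, and Fine asks at the end of \cite[\S1.2]{Fine} whether his theorem holds in that topology. Theorem~\ref{main} shows that it does. His compactness argument for anti-self-dual Einstein metrics therefore extends as follows. Nothing in this subsection is used in the proof of Theorem~\ref{main}.

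\begin{corollary}
Let $(M_i,g_i)$ be closed connected 4-manifolds with tamed twistor spaces. Assume uniform upper bounds on $|R(g_i)|$ and on the diameter, and a uniform positive lower bound on the volume. Then for $0<\alpha<1$ a subsequence converges in $C^{1,\alpha}$ to a metric on a smooth closed 4-manifold.
\end{corollary}

\begin{proof}
By \eqref{tame}, $A$ is definite and $\|B\|\leq\|A\|\leq|\tr A|=|R|/4$. In particular the Ricci curvature is uniformly bounded. Given bounds on Ricci curvature, diameter and volume, the results of Anderson, Bando--Kasue--Nakajima and Cheeger--Naber \cite{Anderson,BKN,CN} leave two possibilities. Either a subsequence converges as claimed, or a subsequence, rescaled by factors tending to infinity, converges to a complete non-flat Ricci-flat ALE manifold $X$, in the pointed $C^{1,\alpha}$ topology and weakly in $W^{2,p}_{\mathrm{loc}}$.

In the second case the blocks $A$ and $B$ of the rescaled metrics tend to zero uniformly, so they vanish on $X$. Thus $\Lambda^+X$ is flat. The fundamental group of a Ricci-flat ALE manifold is finite, so the universal cover of $X$ is a non-flat hyperk\"ahler ALE manifold. By Kronheimer's classification \cite{Kronheimer}, every such manifold contains a holomorphic 2-sphere for one of its complex structures. This contradicts Theorem~\ref{main}.
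\end{proof}

\subsection{Acknowledgements}

Besides the plan of the proof, which is Fine's, two calculations below are known, although we prove both in full. Lemma~\ref{integral} is the degree zero case of the formula for the twistor degree of a surface \cite{Friedrich,ES}, which underlies the adjunction inequalities of Chen--Tian \cite{CT} and Fine--Panov \cite[\S4.4]{FP}. The first variation in Lemma~\ref{linear} is the one McLean used to deform special Lagrangians \cite{McLean}.

Holomorphic spheres in hyperk\"ahler 4-manifolds have also been deformed to solutions of other equations, for instance to Hamiltonian stationary spheres by Biquard and Rollin \cite{BR}. When $A<0$ and the convergence is smooth, one could likewise deform them to minimal spheres by White's theorem \cite{White} and then apply the inequality of \cite{FP}. The equation used here deals with both signs of $A$ at once.

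\section{Proof of Theorem~\ref{main}}

The idea is as follows. Inequality \eqref{tame} implies that the function $\kappa=R_{1212}+R_{1234}$ on oriented 2-planes has a fixed sign $s=\pm1$. A surface close to the holomorphic sphere carries two connection 1-forms $a$ and $b$, and the integral of $\kappa$ over it equals $-\int a\wedge b$. We move the surface until $b=s\,{*a}$. The integral of $s\kappa$ is then $-\int a\wedge *a\leq0$, which is absurd.

The integral formula is proved in \S\ref{sec-integral}. In \S\ref{sec-deform} we record the fixed point argument which moves the surface, and in \S\ref{sec-linear} we check its hypotheses. These are combined in \S\ref{sec-end}.

\subsection{From the curvature inequality to an integral formula}\label{sec-integral}

Let $(U,h)$ be a connected oriented Riemannian 4-manifold. Given an oriented 2-plane $\Pi\subset T_xU$, choose an oriented orthonormal basis $e_1,\dots,e_4$ of $T_xU$ such that $e_1,e_2$ is an oriented basis of $\Pi$. Identify vectors with covectors, write $e_{kl}=e_k\wedge e_l$, and put
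\begin{equation}\label{frame}
\theta_1=e_{12}+e_{34},\qquad \theta_2=e_{13}+e_{42},\qquad \theta_3=e_{14}+e_{23}.
\end{equation}
We scale the inner product on $\Lambda^2$ so that these have unit length, which does not affect \eqref{tame}. They form an oriented orthonormal basis of $\Lambda^+$. The form $\theta_1$ depends only on $\Pi$, and rotating $e_3,e_4$ rotates $\theta_2,\theta_3$ through the same angle. So every oriented orthonormal basis of $\Lambda^+$ beginning with $\theta_1$ has the form \eqref{frame}. We call such a basis \emph{adapted} to $\Pi$.

Let $\mathcal R$ be the curvature of the Levi-Civita connection $\nabla$, let $R_{ijkl}=\langle\mathcal R(e_i,e_j)e_l,e_k\rangle$, and define
\[
\kappa(\Pi)=R_{1212}+R_{1234}
=\langle A\theta_1,\theta_1\rangle+\langle B\theta_1,e_{12}-e_{34}\rangle .
\]
If $h$ satisfies \eqref{tame}, then $\kappa$ never vanishes, by the Cauchy--Schwarz inequality. The bundle of oriented 2-planes over $U$ is connected, so in this case $\kappa$ has constant sign.

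\begin{lemma}\label{integral}
Let $u\colon S\to U$ be a smooth immersion of a closed oriented surface, with induced area form $\diff\mu$. Suppose that $\theta_1,\theta_2,\theta_3$ is a global frame of $u^*\Lambda^+$ adapted to the tangent planes of $u$, and put
\begin{equation}\label{ab}
a=\langle\nabla\theta_1,\theta_2\rangle,\qquad b=\langle\nabla\theta_1,\theta_3\rangle .
\end{equation}
Then, with $\kappa$ evaluated on the tangent planes of $u$,
\begin{equation}\label{formula}
\int_S\kappa\,\diff\mu=-\int_S a\wedge b .
\end{equation}
\end{lemma}

\begin{proof}
A skew endomorphism $Q$ of $T_xU$ acts on $\Lambda^2$ as a derivation, and \eqref{frame} gives
\[
\langle Q\theta_2,\theta_3\rangle=\langle Qe_1,e_2\rangle+\langle Qe_3,e_4\rangle .
\]
Taking $Q=\mathcal R(e_1,e_2)$ shows that $\langle\mathcal R\theta_2,\theta_3\rangle=-\kappa\,\diff\mu$ as 2-forms on $S$. Now let $c=\langle\nabla\theta_2,\theta_3\rangle$, so that $\nabla\theta_2=-a\theta_1+c\theta_3$ and $\nabla\theta_3=-b\theta_1-c\theta_2$. Then
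\[
\diff c=\langle\mathcal R\theta_2,\theta_3\rangle-\langle\nabla\theta_2\wedge\nabla\theta_3\rangle
=-\kappa\,\diff\mu-a\wedge b,
\]
and the result follows from Stokes's theorem.
\end{proof}

\subsection{Deforming solutions of quasilinear equations}\label{sec-deform}

Let $S$ be a closed Riemannian surface. For a 1-form $\xi$ on $S$, write $j\xi=(\xi,\nabla\xi)$. We call an operator from 1-forms to 1-forms \emph{quasilinear} if it is given by
\[
P(\xi)=p(j\xi)\,\nabla^2\xi+q(j\xi),
\]
where the coefficients $p,q$ are smooth fibre-preserving maps defined on the closed disc bundle of some radius $\delta>0$ in $T^*S\oplus(T^*S\otimes T^*S)$.

The next result is a standard use of Schauder's theorem, which states that a continuous map from a non-empty compact convex subset of a Banach space to itself has a fixed point \cite[Theorem~11.1]{GT}. Recall that on a surface the Sobolev space $W^{2,4}$ embeds compactly in $C^1$.

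\begin{proposition}\label{deform}
Let $P$ be quasilinear, with $P(0)=0$, and suppose that its linearisation at zero is an isomorphism $L\colon W^{2,4}\to L^4$. Let $P_i$ be quasilinear operators whose coefficients are defined on the same disc bundle and converge uniformly to those of $P$. Then for all large $i$ there exists $\xi\in W^{2,4}$ with $|j\xi|<\delta$ and $P_i(\xi)=0$.
\end{proposition}

\begin{proof}
We look for a fixed point of $T_i(\xi)=L^{-1}\big(L\xi-P_i(\xi)\big)$ in the closed ball $\mathcal B_r\subset W^{2,4}$ of radius $r$ about zero. We take $r\leq1$ small enough that $|j\xi|<\delta$ on $\mathcal B_r$. Let $\epsilon_i\to0$ be the uniform distance between the coefficients of $P_i$ and $P$. Taylor's theorem, applied to the coefficients of $P$, gives the pointwise bound
\[
|L\xi-P_i(\xi)|\leq K_0\,|j\xi|\big(|j\xi|+|\nabla^2\xi|\big)+\epsilon_i\big(1+|\nabla^2\xi|\big).
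\]
Hence $\|T_i(\xi)\|_{W^{2,4}}\leq K(r^2+\epsilon_i)$ on $\mathcal B_r$, with $K$ independent of $r$ and $i$. Fix $r\leq 1/(2K)$. Then $T_i$ maps $\mathcal B_r$ to itself as soon as $\epsilon_i\leq r^2$.

The ball $\mathcal B_r$ is weakly compact in $W^{2,4}$. It is therefore a compact convex subset of $C^1$, on which $C^1$ convergence is the same as weak $W^{2,4}$ convergence. Suppose that $\xi_n\to\xi$ in this sense. The coefficients of $P_i$, evaluated at $j\xi_n$, converge uniformly, while $\nabla^2\xi_n$ converges weakly in $L^4$. So $P_i(\xi_n)\to P_i(\xi)$ weakly in $L^4$, and $T_i(\xi_n)\to T_i(\xi)$ weakly in $W^{2,4}$. Thus $T_i$ is continuous on $\mathcal B_r$ in the $C^1$ topology, and Schauder's theorem applies.
\end{proof}

\subsection{The equation near a holomorphic sphere}\label{sec-linear}

Let $(U,g)$ be a hyperk\"ahler 4-manifold, not necessarily complete, with complex structures $I_1,I_2,I_3=I_1I_2$. The K\"ahler forms $\omega_k=g(I_k\,\cdot\,,\cdot)$ are parallel. They are given by \eqref{frame} in any basis $e,I_1e,I_2e,I_3e$ with $|e|=1$. Let $f\colon S\to U$ be a holomorphic 2-sphere. After rotating the triple we may assume it is $I_1$-holomorphic. Give $S$ its complex orientation and the metric $f^*g$. \emph{From now on $*$, $\diff^*$ and $\sharp$ always refer to this fixed metric on $S$.}

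We use small 1-forms $\xi$ on $S$ to describe nearby immersions:
\[
f_\xi=\exp^g_f(\nu),\qquad\text{where }\nu=-I_2\,\diff f(\xi^\sharp).
\]
Given a metric $h$ close to $g$, define a frame of $f_\xi^*\Lambda^+_h$ adapted to the tangent planes of $f_\xi$ as follows. The tangent plane determines $\theta_1$. Let $\theta_2$ be the $h$-orthogonal projection of $\omega_2$ to $\Lambda_h^+\cap\theta_1^\perp$, scaled to unit length, and let $\theta_3$ complete the oriented orthonormal basis. When $h=g$ and $\xi=0$, this frame is $\omega_1,\omega_2,\omega_3$. Hence there is $\delta>0$ such that the immersion and the frame are defined whenever $|j\xi|\leq\delta$ and $|h-g|\leq\delta$. For a sign $s=\pm1$, and with $a,b$ as in \eqref{ab}, put
\[
P_h(\xi)=s\,{*a}-b .
\]

The frame at $x\in S$ is a smooth function of $j\xi(x)$ and of the value of $h$ at $f_\xi(x)$. To form $a$ and $b$ we differentiate it once, using the Levi-Civita connection of $h$. By the chain rule, $a$, $b$ and $P_h$ are quasilinear in $\xi$, and their coefficients are smooth functions of $j\xi(x)$ and of the 1-jet of $h$ at $f_\xi(x)$. In particular, \emph{if $h\to g$ in $C^1$, then the coefficients of $P_h$ converge uniformly to those of $P_g$.}

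\begin{lemma}\label{linear}
We have $P_g(0)=0$, and the linearisation of $P_g$ at zero is
\[
L=\diff\diff^*-s\,\diff^*\diff .
\]
For either sign $s$, this is an isomorphism $W^{2,4}\to L^4$.
\end{lemma}

\begin{proof}
Take $h=g$ and write $\theta_1=\sum\lambda_k\omega_k$ along $f_{t\xi}$. Then $\lambda_k=\omega_k(e_1,e_2)$, and so
\[
f_{t\xi}^*\omega_k=\lambda_k\,\diff\mu_t,\qquad \nabla\theta_1=\sum\diff\lambda_k\otimes\omega_k,
\]
where $\diff\mu_t$ is the induced area form. At $t=0$ we have $\lambda=(1,0,0)$, so $\nabla\theta_1=0$ and $P_g(0)=0$.

The quaternion relations give $f^*(\iota_\nu\omega_2)=\xi$ and $f^*(\iota_\nu\omega_3)=*\xi$. The $\omega_k$ are closed, so by Cartan's formula the $t$-derivatives of $f_{t\xi}^*\omega_2$ and $f_{t\xi}^*\omega_3$ at $t=0$ are $\diff\xi$ and $\diff{*\xi}$. That is,
\[
\dot\lambda_2=*\diff\xi,\qquad\dot\lambda_3=*\diff{*\xi}.
\]
Since $\nabla\theta_1=0$ and $\theta_k=\omega_k$ at $t=0$, we have $\dot a=\diff\dot\lambda_2$ and $\dot b=\diff\dot\lambda_3$. Using $\diff^*=-{*\diff*}$, we obtain
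\[
L\xi=s\,{*\diff}{*\diff}\xi-\diff{*\diff}{*\xi}=-s\,\diff^*\diff\xi+\diff\diff^*\xi .
\]

The operator $L$ is formally self-adjoint, and $L^2=\Delta^2$, where $\Delta=\diff\diff^*+\diff^*\diff$ is the Hodge Laplacian. So $L$ is elliptic and its kernel consists of harmonic 1-forms. These vanish because $S$ is a sphere. By the $L^p$ theory of linear elliptic operators on closed manifolds, a formally self-adjoint second order elliptic operator with trivial kernel is an isomorphism $W^{2,4}\to L^4$.
\end{proof}

\begin{remark}
This is the only place where the genus of $S$ matters, and the theorem is false for tori. If $g_T$ is the standard flat metric on $T^3$, the metrics $\diff t^2+e^{2t/i}g_T$ have constant negative curvature and so satisfy \eqref{tame}. They converge to the flat manifold $\R\times T^3$, which contains holomorphic tori.
\end{remark}

\subsection{Completing the proof of Theorem~\ref{main}}\label{sec-end}

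Suppose that $f\colon S\to\widetilde X$ is a holomorphic 2-sphere in the universal cover of $X$. Let $U\subset\widetilde X$ be a connected, relatively compact, open neighbourhood of its image. Pull back the $g_i$ to $U$, using the covering map followed by the embeddings provided by pointed convergence. For large $i$ this gives metrics $h_i$ on $U$ which satisfy \eqref{tame} and converge in $C^1$ to the hyperk\"ahler metric $g$. By \S\ref{sec-integral}, the function $\kappa$ of each $h_i$ has constant sign. After passing to a subsequence, this sign $s$ is independent of $i$.

Use this sign to define $P_g$ and $P_{h_i}$. By Lemma~\ref{linear} and the paragraph preceding it, Proposition~\ref{deform} applies. So, fixing a large $i$, there is $\xi\in W^{2,4}$ with $|j\xi|<\delta$ such that the immersion $f_\xi\colon S\to(U,h_i)$ has $b=s\,{*a}$.

Formula \eqref{formula} holds for this immersion. Indeed it holds when $\xi$ is smooth, and both sides are continuous in $\xi\in W^{2,4}$: the left integrand depends only on $j\xi$, while $a$ and $b$ are quasilinear and so vary continuously in $L^4$. Since $s\kappa>0$, we conclude that
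\[
0<\int_S s\kappa\,\diff\mu=-s\int_S a\wedge b=-\int_S a\wedge *a\leq0 .
\]
This is impossible, and Theorem~\ref{main} is proved. \qed

\end{document}
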